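# Free test complexes for Gorensteinness and total acyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Veliche attached to a commutative noetherian ring with a dualizing complex $D$ an acyclic complex $K$ of flat modules, and proved that the ring is Gorenstein if and only if $K\otimes D$ is acyclic. We give an explicit acyclic complex of free modules that detects Gorensteinness over every commutative noetherian ring, by one homology module in any prescribed degree. This answers a question recorded by Christensen, Foxby and Holm. We extend the test to module-finite algebras and to coherent rings. As a consequence, over any two-sided coherent ring the projective, flat and injective versions of "every acyclic complex is totally acyclic" are equivalent. We also show that finitely many homology modules suffice in the original theorem.

## 1. Introduction

Complexes are graded homologically, and $H^n(\operatorname{Hom}(T,Q))$ denotes cohomology at $\operatorname{Hom}(T_n,Q)$. A commutative noetherian ring is *Gorenstein* if its localizations at maximal ideals are. For a ring $A$ consider three conditions.

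- **(P)** Every acyclic complex $X$ of projective right modules is *totally acyclic*: $\operatorname{Hom}(X,Q)$ is acyclic for all projective $Q$.
- **(F)** Every acyclic complex $F$ of flat right modules is *F-totally acyclic*: $F\otimes_A I$ is acyclic for all injective $I$.
- **(I)** Every acyclic complex $J$ of injective left modules is *totally acyclic*: $\operatorname{Hom}(I,J)$ is acyclic for all injective $I$.

### Previous results

For a commutative noetherian ring with a dualizing complex $D$, Iyengar and Krause [IK] proved that (P) and (I) each characterize Gorensteinness. Christensen and Veliche [CV, Theorem 2.2] showed that one complex suffices. If $P$ is a projective resolution of $D$ by finitely generated modules and
$$K=\operatorname{Cone}(R\to \operatorname{Hom}_R(P,P)),$$
then $R$ is Gorenstein if and only if $K\otimes_R D$ is acyclic. The terms of $K$ are flat, and a projective test complex is obtained in [CV] only for artinian rings. The survey [CFH, after Theorem 9.14] records as open whether an explicit test complex of projective modules exists in general.

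Murfet and Salarian [MS] removed the dualizing complex from the Iyengar–Krause theorem in finite Krull dimension. Christensen and Kato [CK] removed it altogether. These theorems quantify over all acyclic complexes.

For arbitrary rings, (I)⇒(F)⇒(P); see [ET]. Converses and noncommutative Gorenstein criteria have been studied under additional hypotheses in [EFI, EIZ, WLHZ]. Over module-finite algebras, each totally acyclic complex of projectives is F-totally acyclic [HLZ]. Over two-sided coherent rings this fails [Zh], so there (P)⇒(F) cannot be proved one complex at a time.

### Results

Let $R$ be commutative noetherian and $\mathfrak m$ a maximal ideal. Let $P$ be a Tate resolution of $R/\mathfrak m$, that is, a resolution by finitely generated free modules which is a DG algebra [Ta]. Then $P^*=\operatorname{Hom}_R(P,R)$ is a DG $P$-module. Choose cycles in $P^*$ representing a homogeneous basis of $\operatorname{Ext}_R(R/\mathfrak m,R)$ over $R/\mathfrak m$, and let $V$ be the graded free $R$-module on them. Put
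$$T(R/\mathfrak m)=\operatorname{Cone}\big(P\otimes_R V\xrightarrow{\;p\otimes v\,\mapsto\, pv\;}P^*\big),\qquad T=\bigoplus_{\mathfrak m}T(R/\mathfrak m).$$

**Theorem A.** *Let $R$ be any commutative noetherian ring, let $E$ be an injective cogenerator or a dualizing complex, and fix any $n\in\mathbb Z$. Then $T$ is an acyclic complex of free modules, and the following are equivalent.*

1. *$R$ is Gorenstein.*
2. *$T$ is totally acyclic.*
3. *$H^n(\operatorname{Hom}_R(T,R))$ is finitely generated.*
4. *$H_n(T\otimes_R E)$ is finitely generated.*

*When these hold, the modules in 3 and 4 are zero.*

In Section 2 we define an acyclic complex $T(X)$ of free right modules for each finitely presented left module $X$ over a left coherent ring.

**Theorem B.** *Let $A$ be a module-finite algebra over a commutative noetherian ring $R$. Let $T=\bigoplus_S T(S)$, the sum over the simple left $A$-modules up to isomorphism. Let $E$ be an injective cogenerator of left $A$-modules, and fix $n\ge0$. Each of the following is equivalent to each of* (P), (F), (I).

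1. *For every maximal ideal $\mathfrak m$ of $R$, the ring $A_{\mathfrak m}$ has finite injective dimension as a right module over itself.*
2. *$H_n(T\otimes_A E)=0$.*
3. *$H^n(\operatorname{Hom}_{A^{op}}(T,A))=0$.*

**Theorem C.** *Let $A$ be a left coherent ring. Let $U=\bigoplus_{\mathfrak a}T(A/\mathfrak a)$, the sum over the finitely generated left ideals. Let $E$ be an injective module into which every such $A/\mathfrak a$ embeds, and fix $n\geq0$. Conditions* (F), (I) *and the following two are all equivalent.*

1. *$H_n(U\otimes_A E)=0$.*
2. *Every finitely presented left module $X$ admits a morphism $X\to Q$ in $\mathsf D(A)$, with $Q$ perfect, that is injective on $H_0$.*

*If $A$ is also right coherent, these are further equivalent to* (P), *and to total acyclicity of $U$.*

The range $n\geq 0$ in Theorem C is optimal, even for noetherian rings (Example 3.2). Finally, we sharpen the theorem of [CV] for its own complex.

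**Theorem D.** *Let $R$ be commutative noetherian with a dualizing complex $D$ such that $D_i=0$ for $i\notin[0,d]$. Then $R$ is Gorenstein if and only if $H_j(K\otimes_R D)=0$ for $1\le j\le d+1$.*

For local $R$ one can take $d=\dim R$.

To my knowledge, the homology tests in Theorems A–D are new, as is the equivalence of (P), (F) and (I) for arbitrary two-sided coherent rings. Using duals of resolutions to produce acyclic complexes is an idea from [Jø] and [IK]. The groups $h_n$ below are a form of Tate–Vogel stable cohomology, and the count in Section 5 is modelled on [AV, §6]. Other borrowed techniques are credited where they occur.

## 2. The complexes $T(X)$

Modules are left modules unless stated otherwise, and $(-)^*$ denotes the dual with values in the ring. A *perfect* complex is a bounded complex of finitely generated projective modules. We use two standard facts.

**(2.a)** Let $F$, $X$, $J$ be complexes of flat, projective and injective modules, respectively. Then $F\otimes-$, $\operatorname{Hom}(X,-)$ and $\operatorname{Hom}(-,J)$ send bounded acyclic complexes to acyclic complexes. In particular, if $F$ is acyclic, so is $F\otimes M$ for every $M$ of finite flat dimension.

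**(2.b)** Every complex has a semi-free resolution $L$, unique up to homotopy equivalence. Tensoring with $L$ preserves acyclicity. Moreover, $L$ is the directed union of its subcomplexes spanned by finitely many elements of a semi-free basis.

Let $A$ be left coherent. Let $\mathcal D\subseteq\mathsf D(A)$ consist of the complexes with bounded, finitely presented homology. Each $X\in\mathcal D$ has a resolution $P_X$ by finitely generated free modules that vanishes in degrees $\ll0$. Choose a semi-free resolution $L_X\to P_X^*$ and define
$$T(X)=\operatorname{Cone}(L_X\to P_X^*).$$
This is an acyclic complex of free right modules. Its homotopy type does not depend on the choices.

If $A$ is also right coherent, we take $L_X$ with a countable basis, as follows. Start from $P_X^*$, adjoin a basis element $e_z$ with $\partial e_z=z$ for each $z$ in a homogeneous generating set of the cycles, repeat, and take the union. Each step needs only countably many elements. Indeed, over a right coherent ring the kernel of a map between free right modules of countable rank is a countable union of finitely generated modules.

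For a module $M$ with free resolution $F_M\to M$, put $C_M=\operatorname{Cone}(F_M\to M)$ and
$$h_n(X,M)=H_n(P_X^*\otimes_A C_M).$$

**Lemma 2.1.** *Let $X\in\mathcal D$.*

1. *$h_n(X,M)\cong H_n(T(X)\otimes_A M)$.*
2. *$h_n(-,M)$ is a contravariant cohomological functor on $\mathcal D$. It vanishes on perfect complexes, and $h_n(\Sigma^jX,M)\cong h_{n+j}(X,M)$.*
3. *If $h_0(X,M)=0$, then every morphism $X\to M$ in $\mathsf D(A)$ factors through a perfect complex.*

*Proof.* (1) The cokernels of the inclusions
$$T(X)\otimes M\longrightarrow T(X)\otimes C_M\longleftarrow P_X^*\otimes C_M$$
are $T(X)\otimes\Sigma F_M$ and $\Sigma L_X\otimes C_M$. Both are acyclic by (2.b).

(2) The assignment $X\mapsto P_X$ is a triangle functor to the homotopy category, and $C_M$ is acyclic.

(3) For a bounded complex $N$ we have $H_0(P_X^*\otimes N)=\operatorname{Hom}_{\mathsf D(A)}(X,N)$. Write $F_M$ as a directed union of perfect subcomplexes $Q$. The long exact sequence of the cone gives an exact sequence
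$$\varinjlim_Q\operatorname{Hom}_{\mathsf D(A)}(X,Q)\to\operatorname{Hom}_{\mathsf D(A)}(X,M)\to h_0(X,M).\qquad\square$$

Part 2 has two consequences. For a finitely presented module $X$ with finitely presented syzygy $\Omega X$,
$$h_i(X,M)\cong h_{i+1}(\Omega X,M).\tag{2.c}$$
For $X\in\mathcal D$, truncation triangles show that
$$h_{j}(H_j(X),M)=0\text{ for all }j\quad\Longrightarrow\quad h_0(X,M)=0.\tag{2.d}$$

## 3. Coherent rings

The next theorem shows that one homology group of $U\otimes M$ controls how $M$ behaves against all acyclic complexes of flat or injective modules.

**Theorem 3.1.** *Let $A$ be left coherent, $M$ any module, and $n\ge0$. The following are equivalent.*

- (i) *$H_n(U\otimes_A M)=0$.*
- (ii) *Every homomorphism from a finitely presented module to $M$ factors in $\mathsf D(A)$ through a perfect complex.*
- (iii) *$\operatorname{Hom}_A(M,J)$ is acyclic for every acyclic complex $J$ of injective modules.*
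- (iv) *$F\otimes_A M$ is acyclic for every acyclic complex $F$ of flat right modules.*

*Proof.* (i)⇒(ii). By coherence, each finitely presented module has a finite filtration with factors $A/\mathfrak a$, where $\mathfrak a$ is finitely generated. Hence $h_n(-,M)$ vanishes on all finitely presented modules. For such a module $X$, (2.c) gives $h_0(X,M)\cong h_n(\Omega^nX,M)=0$. Apply Lemma 2.1(3).

(ii)⇒(iii). Fix $J$, and let $\mathcal W$ be the class of modules $N$ for which $\operatorname{Hom}(N,J)$ is acyclic.

*Step 1: $\mathcal W$ is closed under direct limits.* This is a known argument; compare [Gi]. The class $\mathcal W$ is closed under direct sums and has the two-out-of-three property for short exact sequences. It consists of the $N$ with $\operatorname{Ext}^1(N,Z_i(J))=0$ for all $i$, so by Eklof's lemma it is closed under transfinite extensions.

It suffices to treat continuous well-ordered systems $(N_\alpha)_{\alpha<\tau}$ in $\mathcal W$; see [AR, 1.6–1.7]. For $\beta\le\tau$ put
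$$Y_\beta=\operatorname{Ker}\Big(\bigoplus_{\alpha<\beta}N_\alpha\to\varinjlim_{\alpha<\beta}N_\alpha\Big).$$
These modules form a continuous chain. For $\beta<\tau$, projection identifies $Y_{\beta+1}$ with $\bigoplus_{\alpha<\beta}N_\alpha$. Thus $Y_{\beta+1}/Y_\beta\cong\varinjlim_{\alpha<\beta}N_\alpha$, which is $0$, $N_{\beta-1}$ or $N_\beta$. So $Y_\tau\in\mathcal W$, and hence $\varinjlim_{\alpha<\tau}N_\alpha\in\mathcal W$.

*Step 2: negligible maps.* Call a homomorphism of modules *negligible* if it factors in $\mathsf D(A)$ through a perfect complex. By (2.a), $H(\operatorname{Hom}(-,J))$ defines a functor on the bounded derived category of all modules, which is a full subcategory of $\mathsf D(A)$. This functor vanishes on perfect complexes because $J$ is acyclic. It therefore kills negligible maps.

Write $M=\varinjlim_{\alpha\in\Theta}X_\alpha$, with $\Theta$ a directed poset and each $X_\alpha$ finitely presented. We claim that for each $\alpha$ some transition map $X_\alpha\to X_\beta$ is negligible.

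By (ii), the map $X_\alpha\to M$ factors as $X_\alpha\to Q\to M$ with $Q$ perfect. The second arrow is represented by a chain map, so it factors through the finitely presented module $X'=\operatorname{Coker}(Q_1\to Q_0)$. The composite $X_\alpha\to Q\to X'$ is a morphism in $\mathsf D(A)$ between modules, hence a homomorphism, and it is negligible. The map $X'\to M$ factors through some $X_\beta$ with $\beta\geq\alpha$. After enlarging $\beta$, the composite $X_\alpha\to X'\to X_\beta$ is the transition map. This proves the claim.

*Step 3.* Call a countable directed subset $\Delta\subseteq\Theta$ *good* if each $\alpha\in\Delta$ has a negligible transition map $X_\alpha\to X_\beta$ with $\beta\in\Delta$. By Step 2, every countable subset of $\Theta$ lies in a good one. Thus $M$ is the direct limit of the modules $M_\Delta=\varinjlim_{\alpha\in\Delta}X_\alpha$ over the good subsets. By Step 1 it remains to show $M_\Delta\in\mathcal W$.

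Choose a cofinal sequence $\alpha_0\le\alpha_1\le\cdots$ in $\Delta$ with negligible transition maps. There is an exact sequence
$$0\to\bigoplus_iX_{\alpha_i}\xrightarrow{1-s}\bigoplus_iX_{\alpha_i}\to M_\Delta\to0,$$
where $s$ is given by the transition maps. It stays exact under $\operatorname{Hom}(-,J)$. By Step 2, $s$ induces zero on $\prod_iH(\operatorname{Hom}(X_{\alpha_i},J))$. Hence $1-s$ induces the identity, and $\operatorname{Hom}(M_\Delta,J)$ is acyclic.

(iii)⇒(iv). Let $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Then $F^+$ is an acyclic complex of injective modules, and $(F\otimes M)^+\cong\operatorname{Hom}(M,F^+)$.

(iv)⇒(i). Take $F=U$. $\square$

**Proof of Theorem C.** 1⇒2. A finitely presented module $X$ is a finite extension of modules $A/\mathfrak a$, so it embeds in some $E^r$. By Theorem 3.1 the embedding factors through a perfect complex $Q$. Hence $X\to H_0(Q)$ is injective.

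2⇒(I). For $I$ injective we have $\operatorname{Hom}_{\mathsf D(A)}(Q,I)=\operatorname{Hom}_A(H_0(Q),I)$. So every map $X\to I$ factors through the morphism $X\to Q$ given by 2. Apply Theorem 3.1 to $M=I$.

The implication (I)⇒(F) follows from Theorem 3.1, and (F)⇒1 is trivial.

Now let $A$ also be right coherent. Over any ring, an F-totally acyclic complex of projectives is totally acyclic [ŠŠ, Theorem 4.4]. So (F) implies (P), which implies that $U$ is totally acyclic.

It remains to deduce 1 from total acyclicity of $U$. Each summand $W=T(A/\mathfrak a)$ is totally acyclic and has countable rank. This allows a Mittag-Leffler argument of a known kind (compare [DZ]).

By (2.b), $W$ is the union of a chain $W(1)\subseteq W(2)\subseteq\cdots$ of subcomplexes, each spanned by basis elements and of finite rank in every degree. The duals $W(j)^*$ form a tower of surjections, and
$$\operatorname{Hom}(W,A)=\varprojlim W(j)^*,\qquad \operatorname{Hom}(W,A^{(\mathbb N)})=\varprojlim\,(W(j)^*)^{(\mathbb N)}.$$
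Both complexes are acyclic. With $B_j=H^n(W(j)^*)$, the Milnor exact sequences give $\varprojlim B_j=0$ and $\varprojlim^1B_j^{(\mathbb N)}=0$.

By Emmanouil's theorem [Em], the second equality is equivalent to the Mittag-Leffler condition for the tower $(B_j)$. The stable images form a surjective tower with limit zero, so they vanish. Thus for each $j$ some map $B_{j'}\to B_j$ is zero. Since $W(j)\otimes E\cong\operatorname{Hom}(W(j)^*,E)$, we get
$$H_n(W\otimes E)=\varinjlim_j\operatorname{Hom}(B_j,E)=0.$$
Summing over $\mathfrak a$ gives 1. $\square$

**Example 3.2 (Theorem C fails for every $n<0$).** Shaul [Sh] constructs a two-sided noetherian ring $A=\Lambda[x;\sigma]/(x^2)$ of left self-injective dimension $1$. Here $\sigma$ is an injective, non-surjective endomorphism of $\Lambda$, and $ax=x\sigma(a)$.

Left multiplication by $x$ defines an acyclic complex $\cdots\to A\to A\to\cdots$ of free right modules. Its dual has homology $\Lambda/\sigma(\Lambda)\neq0$, so (P) fails.

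On the other hand, for a finitely generated module $X$ the homology of $P_X^*$ lies in degrees $0$ and $-1$. So $L_X$ can be chosen to vanish in degrees below $-1$. For $n<0$, both outer terms of the exact sequence
$$\operatorname{Ext}^{-n}_A(X,E)\to H_n(T(X)\otimes E)\to H_{n-1}(L_X\otimes E)$$
vanish. Hence $H_n(U\otimes E)=0$.

## 4. Module-finite algebras

Let $R$ and $A$ be as in Theorem B, and let $\mathfrak m$ be a maximal ideal of $R$ with residue field $k$. A module is *$\mathfrak m$-torsion* if each element is killed by a power of $\mathfrak m$. Write $(-)^\vee=\operatorname{Hom}_R(-,E_R(k))$. The left $A$-module $A^\vee$ is injective and $\mathfrak m$-torsion, and it is artinian over $R$. Let $G$ be the Koszul complex over $R$ on generators of $\mathfrak m$.

**Lemma 4.1.** *Let $M$ be an $\mathfrak m$-torsion $A$-module. Suppose $h_n(S,M)=0$ for every simple module $S$ with $\mathfrak mS=0$. Then $h_i(X,M)=0$ for all finitely generated $X$ and all $i\le n$.*

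*Proof.* By (2.c) it suffices to treat $i=n$. By noetherian induction we may assume that $X\neq0$ and that the claim holds for all proper quotients of $X$.

If $\mathfrak m$ kills a nonzero element of $X$, then $X$ contains a simple module $S$ with $\mathfrak mS=0$. The claims for $S$ and $X/S$ give the claim for $X$.

Otherwise, by prime avoidance, some $r\in\mathfrak m$ is a non-zerodivisor on $X$. The sequence
$$0=h_n(X/rX,M)\to h_n(X,M)\xrightarrow{\,r\,}h_n(X,M)$$
is exact. But $h_n(X,M)\cong H_n(T(X)\otimes M)$ is $\mathfrak m$-torsion, so it is zero. $\square$

**Lemma 4.2.** *Let $n\geq0$. Suppose $h_n(S,A^\vee)=0$ for every simple $S$ with $\mathfrak mS=0$. Then $A_{\mathfrak m}$ has finite right self-injective dimension.*

*Proof.* The complex $N=\operatorname{Hom}_R(G,A^\vee)$ is bounded and lies in degrees $\le0$. Its homology is artinian and killed by $\mathfrak m$, so it has finite length, and $N\in\mathcal D$. Lemma 4.1 and (2.d) give $h_0(N,A^\vee)=0$. By Lemma 2.1(3), the map $\pi\colon N\to A^\vee$ induced by $R\to G$ factors through a perfect complex $Q$. Choose $q\ge 0$ with $Q_i=0$ for $i>q$.

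Let $Y$ be a finitely generated right module with $Y\mathfrak m=0$. Then
$$Y\otimes_A^{\mathbf L}N\cong\operatorname{Hom}_R(G,Y)\otimes_A^{\mathbf L}A^\vee,$$
and $Y\otimes^{\mathbf L}\pi$ is induced by $\operatorname{Hom}_R(G,Y)\to Y$. This last map is split surjective, because its source has zero differential. So $Y\otimes^{\mathbf L}\pi$ is surjective on homology. It also factors through $Y\otimes_AQ$. Therefore
$$\operatorname{Ext}^i_{A^{op}}(Y,A)^\vee\cong\operatorname{Tor}_i^A(Y,A^\vee)=0\qquad(i>q).$$

We now show that $\operatorname{Ext}^i_{A^{op}}(Y,A)_{\mathfrak m}=0$ for all $i>q$ and all finitely generated right modules $Y$. Use noetherian induction as in Lemma 4.1. The case where $Y$ contains a simple module killed by $\mathfrak m$ follows from the displayed formula. If $r\in\mathfrak m$ is a non-zerodivisor on $Y$, apply Nakayama's lemma to the exact sequence
$$\operatorname{Ext}^i(Y,A)_{\mathfrak m}\xrightarrow{\,r\,}\operatorname{Ext}^i(Y,A)_{\mathfrak m}\to\operatorname{Ext}^{i+1}(Y/Yr,A)_{\mathfrak m}=0.$$
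Thus the right self-injective dimension of $A_{\mathfrak m}$ is at most $q$. $\square$

**Lemma 4.3.** *If $S$ is simple and $\mathfrak mS=0$, then $H^n(\operatorname{Hom}_{A^{op}}(T(S),A))\cong h_n(S,A^\vee)^\vee$ for all $n$.*

*Proof.* Put $\widehat A=A\otimes_R\widehat{R_{\mathfrak m}}\cong A^{\vee\vee}$. Adjunction gives $\operatorname{Hom}(T(S),\widehat A)\cong(T(S)\otimes_AA^\vee)^\vee$. So it suffices to show that
$$W=\operatorname{Hom}_{A^{op}}\big(T(S),\operatorname{Cone}(A\to\widehat A)\big)$$
is acyclic.

Each $r\in\mathfrak m$ acts null-homotopically on $P_S$, hence on $P_S^*$, and hence on its semi-free resolution $L_S$. So $r^2$ kills $H(W)$, and $H(W)$ is $\mathfrak m$-torsion. The complex $G\otimes_R\operatorname{Cone}(A\to\widehat A)$ is bounded and acyclic, so $G\otimes_RW$ is acyclic by (2.a).

Suppose a complex has $\mathfrak m$-torsion homology and the cone of multiplication by some $r\in\mathfrak m$ on it is acyclic. Then $r$ acts bijectively on the homology, which must be zero. Applying this once for each generator of $\mathfrak m$ shows that $W$ is acyclic. $\square$

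**Proof of Theorem B.** Conditions (P), (F), (I) are equivalent by Theorem C, and they imply 2 and 3.

1⇒(F). Let $I$ be injective. Then $I_{\mathfrak m}$ is injective over $A_{\mathfrak m}$. For finitely generated right $A_{\mathfrak m}$-modules $Y$,
$$\operatorname{Tor}_i^{A_{\mathfrak m}}(Y,I_{\mathfrak m})\cong\operatorname{Hom}_{A_{\mathfrak m}}(\operatorname{Ext}^i(Y,A_{\mathfrak m}),I_{\mathfrak m}).$$
So $I_{\mathfrak m}$ has finite flat dimension. If $F$ is an acyclic complex of flat right modules, then $(F\otimes_AI)_{\mathfrak m}$ is acyclic for every $\mathfrak m$ by (2.a). Hence $F\otimes_AI$ is acyclic.

2⇒1. Fix $\mathfrak m$. The artinian injective module $A^\vee$ is a finite direct sum of injective hulls of simple modules, so it is a summand of some $E^r$. Thus $h_n(S,A^\vee)=0$ for all simple $S$, and Lemma 4.2 applies.

3⇒1. Fix $\mathfrak m$ and a simple $S$ with $\mathfrak mS=0$. By Lemma 4.3 the $\mathfrak m$-torsion module $h_n(S,A^\vee)$ has zero Matlis dual, so it is zero. Again Lemma 4.2 applies. $\square$

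## 5. Commutative rings

**Proof of Theorem A.** Use the notation of the introduction, with $k=R/\mathfrak m$. The complex $P\otimes V$ is a direct sum of shifts of $P$, so it is semi-free. The map $P\otimes V\to P^*$ is a chain map, and by the choice of $V$ it induces an isomorphism $k\otimes V\to H(P^*)$. So $T(k)$ is an instance of the construction in Section 2, and $T$ is an acyclic complex of free modules.

If $R$ is Gorenstein, then $T$ is totally acyclic and F-totally acyclic by Theorem B. Since $E$ is a bounded complex of injective modules, the modules in 3 and 4 vanish. Also 2 implies 3.

It remains to show that 3 and 4 fail if some $R_{\mathfrak m}$ is not Gorenstein. In that case the Bass numbers $\mu_i=\dim_k\operatorname{Ext}_R^i(k,R)$ are positive for all $i\gg0$ [FFGR, Theorem 1.1]. The module $V$ has rank $\mu_i$ in degree $-i$.

For 3, dualizing the cone gives an exact sequence
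$$H^{n-1}(P^{**})\to\prod_{i\ge0}\operatorname{Ext}_R^{\,i+n-1}(k,R)^{\mu_i}\to H^n(\operatorname{Hom}(T(k),R)).$$
The first term has length at most one, since $P^{**}\cong P$. The middle term is an infinite-dimensional $k$-vector space. So the last term, a summand of $H^n(\operatorname{Hom}(T,R))$, is not finitely generated.

For 4, let $I=E$ if $E$ is a dualizing complex. If $E$ is an injective cogenerator, let $I$ be its summand $E_R(k)$. In both cases $H(P^*\otimes I)\cong H(\operatorname{Hom}(k,I))$ is a single copy of $k$, say in degree $c$. Since $I$ is a bounded complex of injectives,
$$P\otimes I\cong\operatorname{Hom}(P^*,I)\simeq\operatorname{Hom}(k\otimes V,I).$$
Hence $H_j(P\otimes I)\cong k^{\mu_{j-c}}$. The cone gives an exact sequence
$$H_n(T(k)\otimes I)\to\bigoplus_{i\ge0}k^{\,\mu_i\,\mu_{i+n-1-c}}\to H_{n-1}(P^*\otimes I).$$
The middle term is infinite-dimensional, and the last has length at most one. So the first term, a summand of $H_n(T\otimes E)$, is not finitely generated. $\square$

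**Remark 5.1.** For semilocal $R$ the complex $T$ has countable rank. Finite rank in each degree is impossible in general. Over the non-Gorenstein ring $k[x,y]/(x,y)^2$, the ranks $b_i$ of a minimal acyclic complex of finitely generated free modules satisfy $b_{i+1}=2b_i$ for all $i\in\mathbb Z$, so they vanish. Every acyclic complex of finitely generated free modules over this ring is therefore contractible.

## 6. The complex of Christensen and Veliche

**Proof of Theorem D.** The "only if" part is contained in [CV, Theorem 2.2]. Assume that $H_j(K\otimes D)=0$ for $1\le j\le d+1$. Here $P\to D$ is the resolution defining $K$. It consists of finitely generated projective modules and vanishes in degrees $\ll0$. Put
$$C=\operatorname{Cone}(\mathrm{ev}\colon P^*\otimes P\to R).$$

*Step 1: $H_j(\operatorname{Hom}(C,D))=0$ for $0\le j\le d$.* As in [CV], choose a quasi-isomorphism $B\to D$ with $B$ a bounded complex of finitely generated modules. The natural map
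$$\operatorname{Hom}(P,P)\otimes N\to\operatorname{Hom}(P,P\otimes N)$$
is an isomorphism for $N=B$ [CV, Lemma 2.7]. Both sides turn $B\to D$ into a quasi-isomorphism. On the left this holds by (2.a), since $\operatorname{Hom}(P,P)$ has flat terms. On the right it holds because $P$ is semi-projective. So the map is a quasi-isomorphism for $N=D$.

There are canonical isomorphisms
$$\operatorname{Hom}(P,P\otimes D)\cong\operatorname{Hom}(P,\operatorname{Hom}(P^*,D))\cong\operatorname{Hom}(P^*\otimes P,D).$$
They identify the composite $D\to\operatorname{Hom}(P,P)\otimes D\to\operatorname{Hom}(P,P\otimes D)$ with $\operatorname{Hom}(\mathrm{ev},D)$. Hence $K\otimes D\simeq\Sigma\operatorname{Hom}(C,D)$, which gives the claim.

*Step 2.* Fix a maximal ideal $\mathfrak m$ of height $t$, with residue field $k$. Let $G$ now be the Koszul complex on $t$ elements of $\mathfrak m$ that form a system of parameters of $R_{\mathfrak m}$. We claim that $H_0(C\otimes G)_{\mathfrak m}=0$.

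By the structure of dualizing complexes [Ha, V.7], there is an integer $c$ with the following property. Up to a contractible summand, $D_{\mathfrak m}$ has in degree $c+i$ the sum of the modules $E_R(R/\mathfrak p)$ over the primes $\mathfrak p\subseteq\mathfrak m$ with $\dim R_{\mathfrak m}/\mathfrak pR_{\mathfrak m}=i$. Thus $0\le c\le c+t\le d$. Also, the $\mathfrak m$-torsion subcomplex $\Gamma_{\mathfrak m}D=\Gamma_{\mathfrak m}D_{\mathfrak m}$ is homotopy equivalent to $\Sigma^cE_R(k)$.

For each $\mathfrak p\subsetneq\mathfrak m$, some parameter acts invertibly on $E_R(R/\mathfrak p)$. So the composite
$$\operatorname{Hom}(G,\Gamma_{\mathfrak m}D)\to\operatorname{Hom}(G,D)\to\operatorname{Hom}(G,D_{\mathfrak m})$$
is a quasi-isomorphism of bounded complexes of injectives, hence a homotopy equivalence. Applying $\operatorname{Hom}(C,-)$, we see that $\operatorname{Hom}(C\otimes G,\Sigma^cE_R(k))$ is a homotopy retract of $\operatorname{Hom}(G,\operatorname{Hom}(C,D))$.

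The latter complex has a finite filtration whose factors are sums of copies of $\Sigma^{-i}\operatorname{Hom}(C,D)$ with $0\le i\le t$. By Step 1 its homology in degree $c$ is zero. So $\operatorname{Hom}(H_0(C\otimes G),E_R(k))=0$, which proves the claim.

*Step 3.* The formation of $C$ commutes with localization, so we may now assume that $(R,\mathfrak m,k)$ is local and $H_0(C\otimes G)=0$. Removing a contractible summand from $P$ does not change the homotopy type of $C$, so we may also assume that $P$ is minimal.

The augmentation $G\to k$ gives a commutative diagram of natural maps
$$\begin{array}{ccccc}
P^*\otimes P\otimes G&\longrightarrow&\operatorname{Hom}(P,P\otimes G)&\xleftarrow{\ \simeq\ }&G\\
\downarrow&&\downarrow&&\downarrow\\
P^*\otimes P\otimes k&\longrightarrow&\operatorname{Hom}(P,P\otimes k)&\longleftarrow&k.
\end{array}$$
The upper right map is a quasi-isomorphism because $R\to\operatorname{Hom}(P,P)$ is one and $G$ is perfect. The lower row has zero differentials. In degree $0$ it reads
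$$\bigoplus_i\operatorname{End}_k(P_i\otimes k)\hookrightarrow\prod_i\operatorname{End}_k(P_i\otimes k)\longleftarrow k.$$
The first map is the inclusion, up to a sign on each summand. The second sends $1$ to the identity.

Since $H_0(C\otimes G)=0$, the map $H_0(\mathrm{ev}\otimes G)$ is surjective. So there is a degree $0$ cycle $z\in P^*\otimes P\otimes G$ whose image $\bar z\in P^*\otimes P\otimes k$ satisfies $(\mathrm{ev}\otimes k)(\bar z)=1$. In particular $\bar z\ne0$.

Passing to $H_0$ in the diagram shows that the image of $\bar z$ in the product is a scalar multiple of the identity. The scalar is nonzero, while $\bar z$ has only finitely many nonzero components. Hence $P_i=0$ for almost all $i$.

Thus $R\simeq\operatorname{Hom}(P,D)$ is quasi-isomorphic to a bounded complex of injective modules, and $R$ is Gorenstein. $\square$
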